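\documentclass[11pt,a4paper]{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsfonts,theorem}
\numberwithin{equation}{section}

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Defo}{\operatorname{Def}}

\begin{document}
\title{Local rigidity of hyperbolic cone-3-manifolds via convexity of the smooth part}
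\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wei{\ss} and of Mazzeo and Montcouquiol that closed hyperbolic cone-3-manifolds of fixed topological type with cone-angles less than $2\pi$ are locally parametrized by their cone-angles. No information about harmonic forms near the singular locus is needed. The main analytic input is a maximum principle for a scalar equation, which applies because shortest paths avoid the singular locus.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a hyperbolic cone-3-manifold, assumed closed, connected and oriented, cf.~\cite{BLP}, \cite{CHK}. Thus a small ball about any $x\in X$ is a hyperbolic cone over a spherical cone-surface $\Sph_x\cong S^2$, the \emph{link} of $x$. The points with round link form an incomplete hyperbolic manifold $M$, the \emph{smooth part}. The \emph{singular locus} $\Sigma=X\setminus M$ is a geodesic graph, whose vertices are the points with at least three cone-points in their link. We write $\Sigma_1,\dots,\Sigma_N$ for its edges, closed ones included. Along $\Sigma_i$ the link is the suspension $\Sph^2(\alpha_i,\alpha_i)$ of a circle of length $\alpha_i$, the \emph{cone-angle} of $\Sigma_i$.

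Let $\Defo(M)$ be the deformation space of hyperbolic structures on $M$, taken up to isotopy and thickening. Following \cite{Wei2}, we denote by $C_{-1}(X,\Sigma)\subset\Defo(M)$ the subspace of cone-manifold structures on $X$ whose singular locus is exactly $\Sigma$. The cone-angles define a continuous map $\alpha$ on this space.

C.D.~Hodgson and S.P.~Kerckhoff \cite{HK} proved that $\alpha$ is a local homeomorphism if $\Sigma$ has no vertices and the cone-angles are less than $2\pi$. A.~Casson asked whether vertices may be allowed. H.~Wei{\ss} showed that they may, first for cone-angles at most $\pi$ in \cite{Wei1} and then in general in \cite{Wei2}. An independent proof is due to R.~Mazzeo and G.~Montcouquiol \cite{MaM}, \cite{Mo}. Examples of Casson and of I.~Izmestiev \cite{Iz1} show that infinitesimal rigidity can fail beyond $2\pi$.

The purpose of this paper is to give a simpler proof of the general result.

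\begin{thm}[Local Rigidity]\label{intro}
If all cone-angles of $X$ are less than $2\pi$, then $\alpha:C_{-1}(X,\Sigma)\to\R^N_+$ is a local homeomorphism at the given structure.
\end{thm}

Both earlier proofs put an infinitesimal deformation into a good gauge and then estimate it near $\Sigma$, in order to justify an integration by parts. This requires elliptic theory on spaces with edges and vertices, and spectral information about the links. The passage to local rigidity is then made through the character varieties of $M$ and of its boundary. We replace these steps as follows.
\begin{enumerate}
\item We integrate by parts \emph{before} fixing the gauge, while the deformation is still explicit. The resulting identity contains no derivatives. It therefore passes to $L^2$-limits, and in particular to the harmonic representative.
\item It remains to show that the trace and the skew part of this representative vanish. By duality this reduces to a gradient bound for solutions of $\Delta u+4u=F$, which follows from the maximum principle because $M$ is convex. Edges and vertices need no separate treatment.
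\item We describe nearby structures by the edge lengths of a triangulation. Local rigidity then follows from the implicit function theorem and a dimension count.
\end{enumerate}
Apart from textbook analysis on smooth manifolds, we quote only the existence of geodesic triangulations and the holonomy theorem of Ehresmann and Thurston. The smoothness of the whole of $\Defo(M)$, also established in \cite{Wei2}, is neither used nor reproved.

Several ingredients are borrowed. The framework of Section \ref{vanishing} goes back to Calabi, Weil and \cite{MM}. The 2-form $\la a\wedge b\ra$ used there is the boundary term of \cite{HK} and \cite{Wei2}, and the idea of first disposing of the trace and the skew part comes from the same papers. The convexity of $M$ is well known, cf.~\cite{CHK}. The two-point maximum principle is the method of \cite{IL} and \cite{AC}. Gradient bounds are known on much more general singular spaces, see \cite{Jia} and \cite{Bam}, but we prove the one we need. Edge lengths as coordinates and the discrete Bianchi identity are due to T.~Regge \cite{Reg}; see \cite{Iz2} for their use in rigidity questions.

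We also mention two recent papers on convex polyhedra. M.~Winter \cite{Win} has found a short proof of the infinitesimal Stoker conjecture for Euclidean polytopes, by an unrelated method which does not address cone-manifolds. S.~Li and X.~Xiang \cite{LX} take the infinitesimal theorem of \cite{MaM} as an input for the global rigidity of hyperbolic polyhedra.

\section{Analysis on the smooth part}

From now on all cone-angles are less than $2\pi$.

\subsection{Shortest paths}

We count the round sphere as the suspension $\Sph^2(2\pi,2\pi)$.

\begin{lemma}\label{links}
Let $\Sph$ be the link of a point of $X$.
\begin{enumerate}
\item If $p,q\in\Sph$ have distance at least $\pi$, then $\Sph$ is a suspension with poles $p$ and $q$.
\item If the holonomy of the smooth part of $\Sph$ fixes a unit vector $z\in\R^3$, then $\Sph$ is a suspension. This applies if $\Sph$ has at most two cone-points.
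\end{enumerate}
\end{lemma}

\begin{pf}
1. A shortest path has no cone-point in its interior, since it would make an angle less than $\pi$ on one side. Hence it is a smooth geodesic, of length at most $\pi$, and $d(p,q)=\pi$. The set of directions at $p$ which start a shortest path to $q$ is non-empty and closed. It is also open, since such a path is the central meridian of a thin immersed lune with corners $p$ and $q$. So it consists of all directions. Distinct shortest paths from $p$ to $q$ have disjoint interiors. Together they define a continuous injection of a suspension into $\Sph$, locally isometric off the poles. By invariance of domain it is onto, and hence an isometry.

2. The inner product of $z$ with the developing map is a non-constant continuous function $h$ on $\Sph$. It equals $\pm1$ at its critical points. It also equals $\pm1$ at the cone-points, where the holonomy is a non-trivial rotation. So $h$ attains both values $\pm1$. Since $\arccos h$ is 1-Lipschitz, part 1 applies. If there are at most two cone-points, the holonomy is cyclic and fixes a unit vector.
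\end{pf}

\begin{cor}\label{convex}
A shortest path in $X$ between two points of $M$ lies in $M$.
\end{cor}

\begin{pf}
Otherwise let $x$ be its first point on $\Sigma$. The two directions of the path at $x$ have distance at least $\pi$ in $\Sph_x$, or else the path could be shortened. So they are the poles of a suspension. The direction pointing backwards is a smooth point of $\Sph_x$. Hence $\Sph_x$ is round, a contradiction.
\end{pf}

\subsection{Cut-off functions}

A compact length space in which every point has a hyperbolic cone as a neighbourhood admits a finite triangulation by geodesic hyperbolic simplices, see Theorem 1.1 and the final remarks of \cite{LP}. We fix such a triangulation of $X$ and call its 0- and 1-simplices \emph{nodes} and \emph{segments}. The 1-skeleton $\Gamma$ contains $\Sigma$ as a subcomplex, and we put $M'=X\setminus\Gamma$. Barycentric coordinates $\lambda_v$ on a simplex are defined by requiring the point to be proportional to $\sum\lambda_v v$ in the hyperboloid model.

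Integrals and distributional derivatives are taken on $M'$, and $\|\cdot\|$ is the $L^2$-norm. We extend the metric $\la\cdot,\cdot\ra$ and the cross product $\C$-bilinearly, and write $\Delta=-\Div\nabla$.

Let $\varrho$ be the distance to $\Gamma$. Let $\chi_k$ equal $0$ for $\varrho\le e^{-2k}$, equal $1$ for $\varrho\ge e^{-k}$, and equal $2+k^{-1}\log\varrho$ in between. The set $\{\varrho<t\}$ has volume $O(t^2)$, so each of the $k$ shells $\{e^{-j-1}\le\varrho\le e^{-j}\}$, $k\le j<2k$, contributes $O(k^{-2})$ to $\|d\chi_k\|^2$. After smoothing we have functions $\chi_k\in C_0^\infty(M')$ with
\begin{equation}\label{cutoff}
0\le\chi_k\le1,\qquad \chi_k\to1\ \text{pointwise},\qquad \|d\chi_k\|\to0.
\end{equation}
The next lemma is a case of the $L^2$-Stokes theorem, cf.~\cite{Che}, \cite{Tel}.

\begin{lemma}\label{stokes}
If two vector fields $\xi,\zeta$ on $M'$ and their curls are in $L^2$, then $\int\la\curl\xi,\zeta\ra=\int\la\xi,\curl\zeta\ra$.
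\end{lemma}

\begin{pf}
For the dual 1-forms the claim reads $\int d\xi\wedge\zeta=\int\xi\wedge d\zeta$. In this form, hypothesis and claim are invariant under bi-Lipschitz maps. By a Lipschitz partition of unity we may assume that $\xi$ is supported in a compact subset of the open star of a node. This star is a cone over a triangulated 2-sphere, so a piecewise linear bi-Lipschitz map identifies it with an open set $U\subset\R^3$.

Let $\tau$ be a smooth test form on $U$. Testing with $\chi_k\tau$ and using \eqref{cutoff}, we see that $d\xi$ and $d\zeta$ are the distributional derivatives of $\xi$ and $\zeta$ on all of $U$, and not only off $\Gamma$. The claim now follows by mollifying $\xi$ in $\R^3$.
\end{pf}

\subsection{A gradient bound}

\begin{prop}\label{gradient}
For every real $F\in C_0^\infty(M)$ there is a smooth solution of $\Delta u+4u=F$ on $M$ such that $u$ and $\nabla u$ are bounded.
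\end{prop}

\begin{pf}
Put $C=\frac14\sup|F|$ and $\Lambda=\frac12\sup|\nabla F|$. Exhaust $M$ by compact domains $\Omega_k$ with smooth boundary, and let $u_k^\pm$ solve the equation on $\Omega_k$ with boundary values $\pm C$. The maximum principle gives $-C\le u_k^-\le u_k^+\le C$. We claim that
\begin{equation}\label{twopoint}
u_k^-(x)-u_k^+(y)-\Lambda\, d(x,y)\le0\qquad\text{for all }x,y\in\Omega_k,
\end{equation}
where $d$ is the distance in $X$.

Suppose that the left-hand side has a positive maximum at $(x,y)$. The bounds on $u_k^\pm$ show that $x\ne y$ and that neither point lies on $\partial\Omega_k$. By Corollary \ref{convex}, $x$ and $y$ are joined by a geodesic $c:[0,l]\to M$ of length $l=d(x,y)$. Let $E_1=c',E_2,E_3$ be a parallel orthonormal frame along $c$. For small $t$ the curves $c_{j,t}=\exp_c(tE_j)$ lie in $M$. Their length is $l$ for $j=1$ and $l\cosh t$ for $j=2,3$. Since length bounds distance from above, each function
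$$
t\mapsto u_k^-(c_{j,t}(0))-u_k^+(c_{j,t}(l))-\Lambda\operatorname{length}(c_{j,t})
$$
has a local maximum at $t=0$. Adding the three second derivatives, we get
\begin{align*}
0&\ge-\Delta u_k^-(x)+\Delta u_k^+(y)-2\Lambda l\\
&=4\bigl(u_k^-(x)-u_k^+(y)\bigr)-\bigl(F(x)-F(y)\bigr)-2\Lambda l\\
&\ge4\bigl(u_k^-(x)-u_k^+(y)-\Lambda l\bigr)>0.
\end{align*}
This contradiction proves \eqref{twopoint}.

By interior elliptic estimates, a subsequence of $u_k^\pm$ converges to bounded solutions $u^\pm$ on $M$. Their difference $w$ satisfies $\Delta w+4w=0$. Testing with $\chi_k^2w$ gives
$$
\|d(\chi_kw)\|^2+4\|\chi_kw\|^2=\|w\,d\chi_k\|^2\to0 .
$$
So $u^+=u^-$, and by \eqref{twopoint} this function is $\Lambda$-Lipschitz.
\end{pf}

\begin{cor}\label{liouville}
Let $f$ be a complex function and $\xi$ a complex vector field on $M'$, both in $L^2$, such that
$$
\Div\xi=-2if\qquad\text{and}\qquad\curl\xi+2i\xi=\nabla f
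$$
in the sense of distributions. Then $f=0$ and $\xi=0$.
\end{cor}

\begin{pf}
Let $F$ and $u$ be as in Proposition \ref{gradient}. Test the first equation with $\chi_ku$ and the second with $\chi_k\nabla u$. Every term containing $d\chi_k$ is the integral of a product of $d\chi_k$, an $L^2$-factor and a bounded factor, so it tends to $0$. In the limit we obtain
$$
\int\la\xi,\nabla u\ra=2i\int fu\qquad\text{and}\qquad 2i\int\la\xi,\nabla u\ra=\int f\Delta u .
$$
Hence $\int fF=\int f(\Delta u+4u)=0$ for all $F$, i.e.~$f=0$. Now $\curl\xi=-2i\xi$, and Lemma \ref{stokes} with $\zeta=\bar\xi$ gives $-2i\|\xi\|^2=2i\|\xi\|^2$.
\end{pf}

\section{A vanishing theorem for closed 1-forms}\label{vanishing}

As in \cite{HK}, we realize the bundle of infinitesimal isometries as $\E=TM\otimes\C$ with the connection
$$
(d^\E s)(Y)=\nabla_Ys+i\,Y\times s .
$$
It is flat, because in curvature $-1$ one has $R(Y,Y')s=Y\times(Y'\times s)-Y'\times(Y\times s)$. A parallel section $s'+is''$ satisfies $\nabla_Ys'=Y\times s''$, so $s'$ is a Killing field and $\curl s'=-2s''$. Comparing dimensions, we see that the local parallel sections are exactly
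\begin{equation}\label{killing}
K-\tfrac i2\curl K,\qquad K\text{ a local Killing field}.
\end{equation}

For an $\E$-valued 1-form $\omega$ and a positive orthonormal frame $E_1,E_2,E_3$ put
$$
\tr\omega=\sum_j\la E_j,\omega(E_j)\ra,\qquad \sk\omega=\sum_jE_j\times\omega(E_j).
$$
Since $\sum_jE_j\times(E_j\times s)=-2s$, we have
\begin{equation}\label{trsk}
\tr d^\E s=\Div s,\qquad\sk d^\E s=\curl s-2is .
\end{equation}
We call $\omega$ \emph{closed} if it is locally of the form $d^\E\sigma$ with $\sigma$ Lipschitz. If $a$ and $b$ are $TM$-valued forms, $\la a\wedge b\ra$ denotes their wedge product contracted with the metric.

\begin{lemma}\label{identities}
Let $\omega=a+ib$ be closed, with $a,b$ real. Then, as distributions,
\begin{align}
\Div\sk\omega&=-2i\tr\omega,\label{first}\\
d\la a\wedge b\ra&=\bigl(|\tr\omega|^2+|\sk\omega|^2-|\omega|^2\bigr)\,d\mathrm{vol}.\label{second}
\end{align}
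\end{lemma}

\begin{pf}
Both identities are local and are preserved under $L^2$-convergence of $\omega$. Mollifying $\sigma$, we may assume that $\omega=d^\E\sigma$ is smooth. Then \eqref{first} follows from \eqref{trsk}.

Put $(Ta)(Y,Y')=Y\times a(Y')-Y'\times a(Y)$. The equation $d^\E\omega=0$ says that $d^\nabla a=Tb$ and $d^\nabla b=-Ta$. Therefore
$$
d\la a\wedge b\ra=\la Tb\wedge b\ra+\la Ta\wedge a\ra .
$$
Regarding $a$ as a $3\times3$ matrix, we compute
\begin{align*}
\la Ta\wedge a\ra(E_1,E_2,E_3)&=2\sum_{\text{cyclic}}\det\bigl(E_1,a(E_2),a(E_3)\bigr)\\
&=(\tr a)^2-\tr(a^2)=(\tr a)^2+|\sk a|^2-|a|^2 .
\end{align*}
Adding the same formula for $b$ gives \eqref{second}.
\end{pf}

\begin{thm}\label{vanish}
Let $\omega=a+ib$ be a closed $\E$-valued 1-form on $M'$ with $a$ bounded and $b$ in $L^2$. Then $\omega=d^\E s$ for a section $s$ over $M'$.
\end{thm}

\begin{pf}
Test \eqref{second} with $\chi_k$. The left-hand side is bounded by a constant times $\sup|a|\cdot\|b\|\cdot\|d\chi_k\|$, which tends to $0$. So the identity
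\begin{equation}\label{energy}
\|\eta\|^2=\|\tr\eta\|^2+\|\sk\eta\|^2
\end{equation}
holds for $\eta=\omega$. For the same reason it holds for every element of the affine space $\omega+d^\E C_0^\infty(M';\E)$. Let $\mathcal A$ be the closure of this space in $L^2$. By continuity, \eqref{energy} and \eqref{first} hold for all elements of $\mathcal A$.

Let $\eta$ be the element of $\mathcal A$ of least norm, and put $f=\tr\eta$ and $\xi=\sk\eta$. Then $\eta$ also minimizes the right-hand side of \eqref{energy} on $\mathcal A$. By \eqref{trsk} this implies
$$
\int f\,\Div\bar s+\la\xi,\curl\bar s+2i\bar s\ra=0\qquad\text{for all }s\in C_0^\infty(M';\E),
$$
i.e.~$\curl\xi+2i\xi=\nabla f$. By \eqref{first} we also have $\Div\xi=-2if$. Corollary \ref{liouville} gives $f=0$ and $\xi=0$, and then \eqref{energy} gives $\eta=0$.

Thus $\omega$ is the $L^2$-limit of a sequence $d^\E s_k$ with $s_k\in C_0^\infty(M';\E)$. For any $s\in C_0^\infty(M';\E)$, the identity \eqref{energy} applied to $d^\E s$ yields
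$$
\|d^\E s\|^2\ge\|\curl s-2is\|^2=\|\curl s\|^2+4\|s\|^2 .
$$
Hence the $s_k$ converge in $L^2$, and their limit $s$ satisfies $d^\E s=\omega$.
\end{pf}

\section{Edge lengths and the space of cone-manifold structures}

Let $S$ be the set of segments, $\ell^0\in\R^S$ the vector of their lengths and $\alpha^0$ the vector of cone-angles of $X$. For $\ell$ near $\ell^0$ we glue hyperbolic tetrahedra with side lengths $\ell$ in the pattern of the triangulation. The resulting space $X_\ell$ is identified with $X$ by barycentric coordinates. Let $\theta_e(\ell)$ be the sum of the dihedral angles around the segment $e$. This defines a smooth map $\theta$ with values in $\R^S$.

For $\alpha\in(0,2\pi)^N$ define $\theta^\alpha\in\R^S$ by $\theta^\alpha_e=\alpha_i$ if $e\subset\Sigma_i$ and $\theta^\alpha_e=2\pi$ if $e\not\subset\Sigma$. If $\theta(\ell)=\theta^\alpha$, then by Lemma \ref{links} the space $X_\ell$ is a cone-manifold structure on $(X,\Sigma)$ with cone-angles $\alpha$.

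Some variations of $\ell$ only move the nodes. For a node $v$ let $W_v$ be $T_vM$ if $v\in M$, the tangent line to $\Sigma$ if $v$ is interior to an edge, and $0$ if $v$ is a vertex. By Lemma \ref{links}, $W_v$ is the space of vectors fixed by the holonomy of the link of $v$. Put $W=\bigoplus_vW_v$.

A node may be moved slightly in a direction from $W_v$, because the boundary of its star can be coned off from the new position. Doing this for one node after another, we obtain for small $z\in W$ a geodesic triangulation of the same cone-manifold, with nodes $\exp z_v$. It is isotopic to the old one by an isotopy preserving $\Sigma$. Its lengths $\ell(z)$ depend smoothly on $z$, and the differential at $z=0$ is
$$
R:W\to\R^S,\qquad(Rz)_e=-\la z_v,u_{ve}\ra-\la z_w,u_{we}\ra .
$$
Here $v,w$ are the ends of $e$, and $u_{ve}$ is the unit vector at $v$ pointing along $e$.

\begin{prop}[Infinitesimal Rigidity]\label{infinitesimal}
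$\ker d\theta_{\ell^0}\subset\im R$.
\end{prop}

\begin{pf}
Let $d\theta_{\ell^0}(\dot\ell)=0$ and $\ell_t=\ell^0+t\dot\ell$. For a segment $e$ let $U_e$ be the union of the open triangles and tetrahedra which have $e$ as a side. The sets $U_e$ form an open cover of $M'$.

Develop the universal cover of $U_e\subset X_{\ell_t}$ into $\Hyp^3$, smoothly in $t$ and with $e$ on a fixed geodesic. The holonomy is the rotation about this geodesic through the angle $\theta_e(\ell_t)=\theta_e(\ell^0)+O(t^2)$. Hence the $t$-derivative of the developing map at $t=0$ descends to a vector field $Z_e$ on $U_e$. This field is continuous, and on each tetrahedron it is smooth up to the boundary. For $e\ne e'$ the set $U_e\cap U_{e'}$ is empty, a tetrahedron, or two tetrahedra joined along a triangle. On it the two developing maps differ by an isometry depending on $t$, so $Z_e-Z_{e'}$ is a Killing field.

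For $e$ with ends $v,w$ put
$$
\varphi_e=\lambda_v\lambda_w\Big/\sum_{v'w'\in S}\lambda_{v'}\lambda_{w'} .
$$
These functions form a locally Lipschitz partition of unity on $M'$ with $\{\varphi_e>0\}=U_e$. The denominator is at least $\frac12(1-\max_v\lambda_v)$. Hence $|d\varphi_e|=O(1/r)$, where $r$ is the distance to the set of nodes. Define a locally Lipschitz section of $\E$ over $U_e$ by
$$
\sigma_e=Z_e-\frac i2\sum_{e'}\varphi_{e'}\curl(Z_e-Z_{e'}),
$$
the term for $e'$ being zero outside $U_{e'}$. On $U_e\cap U_{e'}$ the difference $\sigma_e-\sigma_{e'}$ has the form \eqref{killing} with $K=Z_e-Z_{e'}$, so it is parallel. The forms $d^\E\sigma_e$ therefore patch together to a closed form $\omega=a+ib$ on $M'$. The real part $a(Y)=\nabla_YZ_e-Y\times\operatorname{Im}\sigma_e$ is bounded. The imaginary part is $O(1/r)$, hence in $L^2$.

By Theorem \ref{vanish} we have $\omega=d^\E s$. Each $\sigma_e-s$ is parallel, so the vector field $Z=\operatorname{Re}s$ differs from $Z_e$ by a Killing field on $U_e$. In particular $Z$ is continuous on $M'$ and extends smoothly to each closed tetrahedron. Its values at a node $v$, computed in the various tetrahedra, match across the triangles containing $v$. So they define a vector $z_v$ fixed by the holonomy of the link, i.e.~$z_v\in W_v$. Finally, $\dot\ell_e$ is the first variation of the length of $e$ under $Z_e$, and Killing fields preserve lengths. Hence $\dot\ell=Rz$.
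\end{pf}

The angles around the segments at a node are not independent. The following form of the Bianchi identity makes this precise. We write $R^t$ for the adjoint of $R$.

\begin{lemma}\label{bianchi}
There is a constant $C$ such that for all $(\ell,\alpha)$ near $(\ell^0,\alpha^0)$ the vector $\kappa=\theta(\ell)-\theta^\alpha$ satisfies
$$
|R^t\kappa|\le C\bigl(|\ell-\ell^0|+|\kappa|\bigr)|\kappa| .
$$
\end{lemma}

\begin{pf}
Let $v$ be a node which is not a vertex, and number the segments at $v$ from $1$ to $m$. If $v\in\Sigma_i$, let the first and the last be the two contained in $\Sigma_i$. The segments puncture the link of $v$ in $X_\ell$. Choose loops around the punctures whose product, in this order, is trivial. Their holonomies are rotations through the angles $\theta_j(\ell)$ about unit vectors $u_j(\ell)$, namely the developed punctures, which depend smoothly on $\ell$. In terms of unit quaternions,
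$$
\prod_{j=1}^m\exp\bigl(\tfrac12\theta_ju_j\bigr)=\pm1 .
$$
For a non-singular segment the factor equals $-\exp(\frac12\kappa_ju_j)$. The $W_v$-component of $-R^t\kappa$ is $\sum_j\kappa_ju_j(\ell^0)$ if $v\in M$, and $\sum_j\kappa_j\la u_1(\ell^0),u_j(\ell^0)\ra$ if $v\in\Sigma_i$. It suffices to show that these sums become $O(|\kappa|^2)$ when $\ell^0$ is replaced by $\ell$.

If $v\in M$, this follows by expanding $\prod_j\exp(\frac12\kappa_ju_j)=1$. If $v\in\Sigma_i$, we have
$$
\exp\bigl(\tfrac12\theta_1u_1\bigr)\prod_{1<j<m}\exp\bigl(\tfrac12\kappa_ju_j\bigr)=\exp\bigl(-\tfrac12\theta_mu_m\bigr).
$$
The sign is correct at $\ell^0$, where $u_m=-u_1$, and hence nearby. Taking real parts and inserting $\theta_1=\alpha_i+\kappa_1$ and $\theta_m=\alpha_i+\kappa_m$, we get
$$
\sin\frac{\alpha_i}2\cdot\Bigl(\kappa_1-\kappa_m+\sum_{1<j<m}\kappa_j\la u_1,u_j\ra\Bigr)=O(|\kappa|^2).
$$
Since $\sin(\alpha_i^0/2)\neq0$ and $\la u_1,u_m\ra=-1+O(|\ell-\ell^0|)$, the estimate follows in this case too.
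\end{pf}

\begin{prop}\label{fibres}
There are open neighbourhoods $\mathcal U$ of $\ell^0$ and $A$ of $\alpha^0$ with the following properties. For $\alpha\in A$ the set $\F_\alpha=\{\ell\in\mathcal U:\theta(\ell)=\theta^\alpha\}$ is non-empty, and all $X_\ell$ with $\ell\in\F_\alpha$ are isometric by maps isotopic to the identity of $(X,\Sigma)$. The resulting map $\Psi:A\to C_{-1}(X,\Sigma)$ is continuous.
\end{prop}

\begin{pf}
Let $B=\ker R^t=(\im R)^\perp$ and let $P:\R^S\to B$ be the orthogonal projection. Lemma \ref{bianchi} with $\alpha=\alpha^0$ shows that $\im d\theta_{\ell^0}\subset B$. Proposition \ref{infinitesimal} shows that $d\theta_{\ell^0}$ has rank at least $|S|-\dim\im R=\dim B$. Hence $\im d\theta_{\ell^0}=B$, and $P\theta$ is a submersion at $\ell^0$. Choose a small neighbourhood $\mathcal U$ of $\ell^0$ which is a product of two balls, with $P\theta$ as the first projection. Choose $A\subset(0,2\pi)^N$ so small that $P\theta^\alpha\in P\theta(\mathcal U)$ for $\alpha\in A$.

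If $\ell\in\mathcal U$ and $P\theta(\ell)=P\theta^\alpha$, then $\kappa=\theta(\ell)-\theta^\alpha$ lies in $\im R$. On this subspace $R^t$ is injective, so $|R^t\kappa|\ge c|\kappa|$ for a constant $c>0$. For $\mathcal U$ and $A$ small enough, Lemma \ref{bianchi} forces $\kappa=0$. Thus $\F_\alpha$ is an entire fibre of $P\theta$ in $\mathcal U$. In particular it is a non-empty connected manifold, and we can choose a point $\ell^\alpha\in\F_\alpha$ depending smoothly on $\alpha$.

Let $\ell\in\F_\alpha$. Moving the nodes of $X_\ell$ defines a map $z\mapsto\ell(z)\in\F_\alpha$. By Proposition \ref{infinitesimal}, applied to $X_\ell$, the image of its differential at $0$ contains $\ker d\theta_\ell\supset T_\ell\F_\alpha$. So this map covers a neighbourhood of $\ell$ in $\F_\alpha$. The isotopy class of the structure $X_\ell$ is therefore locally constant on $\F_\alpha$, and hence constant. Finally, $\Psi$ is continuous because the tetrahedra of $X_{\ell^\alpha}$, and with them its charts and transition maps, vary continuously with $\alpha$.
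\end{pf}

It remains to see that no nearby structure has been missed. Let $\dev_0$ be a developing map of the given structure and $\rho_0$ its holonomy. A point of $\Defo(M)$ near the given one has a developing map close to $\dev_0$ on compact sets, and hence a holonomy close to $\rho_0$. We use the following part of the Ehresmann--Thurston theorem, see \cite[Theorem 1.7.1]{CEG} or \cite{Gol}: \emph{two developing maps which are sufficiently close to $\dev_0$ and have the same holonomy define the same point of $\Defo(M)$.}

\begin{lemma}\label{onto}
$\Psi(A)$ is a neighbourhood of the given structure in $C_{-1}(X,\Sigma)$.
\end{lemma}

\begin{pf}
Consider a nearby structure in $C_{-1}(X,\Sigma)$, with holonomy $\rho$ close to $\rho_0$. The triangulation lifts to the metric completion $\hat X$ of the universal cover of $M$, and $\dev_0$ extends to $\hat X$. Let $\hat v$ be a node of $\hat X$ over $v$. Its stabilizer $G\subset\pi_1M$ is the image of the fundamental group of the smooth part of the link of $v$. Since $\rho$ comes from a cone-manifold structure on $(X,\Sigma)$, the group $\rho(G)$ fixes a point of $\Hyp^3$.

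We claim that $\rho(G)$ has a fixed point $p(\hat v)$ close to $\dev_0(\hat v)$. If $v\in M$, then $G$ is trivial. If $v$ is interior to an edge, then $G$ is generated by a meridian $\mu$. As $\rho_0(\mu)\neq1$, the axis of the rotation $\rho(\mu)$ is close to that of $\rho_0(\mu)$. If $v$ is a vertex, then by Lemma \ref{links} there are two meridians in $G$ whose axes for $\rho_0$ are distinct, and these cross at $\dev_0(\hat v)$. The fixed point of $\rho(G)$ lies on both perturbed axes, so it is close to this crossing. This proves the claim.

Choose $p(\hat v)$ for one node in each of the finitely many orbits, and extend $p$ equivariantly with respect to $\rho$. The distances between the images of adjacent nodes define a vector $\ell\in\R^S$ close to $\ell^0$. Extended over the simplices by barycentric coordinates, $p$ is a developing map for $X_\ell\setminus\Gamma$ with holonomy $\rho$. For $e\not\subset\Sigma$ the tetrahedra close up around $e$, so $\theta_e(\ell)$ is a multiple of $2\pi$, and by closeness it equals $2\pi$. At a node interior to an edge, the link in $X_\ell$ then has two cone-points, and their angles agree by Lemma \ref{links}. Hence $\ell\in\F_\alpha$ for some $\alpha\in A$.

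The structure $X_\ell$ and the one we started with have developing maps close to $\dev_0$ with the same holonomy $\rho$. So both are equal to $\Psi(\alpha)$.
\end{pf}

We can now prove Theorem \ref{intro}.

\begin{thm}[Local Rigidity]
If all cone-angles of $X$ are less than $2\pi$, then $\alpha:C_{-1}(X,\Sigma)\to\R^N_+$ is a local homeomorphism at the given structure.
\end{thm}

\begin{pf}
By Proposition \ref{fibres}, the map $\Psi$ is continuous and $\alpha\circ\Psi=\mathrm{id}_A$. By Lemma \ref{onto}, its image contains an open neighbourhood $\mathcal N$ of the given structure. Hence $\alpha$ maps $\mathcal N$ bijectively onto the open set $\Psi^{-1}(\mathcal N)\subset\R^N_+$, with continuous inverse $\Psi$.
\end{pf}

\end{document}
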